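\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amstext,amsthm}

\title{On automorphism groups of pseudoconcave manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\Aut{\operatorname{Aut}}
\def\id{\operatorname{id}}
\def\cl{\operatorname{cl}}
\def\bd{\operatorname{bd}}
\def\Im{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Complex manifolds $X$ which are pseudoconcave in the sense of
Andreotti share many finiteness properties with compact manifolds.
We decide whether the theorem of Bochner and Montgomery is one of
them, i.e., whether $\Aut(X)$ is a Lie group in the compact-open
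topology. The answer is yes if the algebraic dimension of $X$ equals
its dimension $n$, and for $n\ge2$ there are counterexamples of every
smaller algebraic dimension. The answer is also yes if pseudoconcave
subdomains cover $X$ up to a set of $(2n-1)$-dimensional measure zero,
in particular if $X$ is homogeneous. For $n\ge 3$ this fails if the
exceptional set is allowed to be a real hypersurface. These results
are derived from a necessary and sufficient condition for a closed
group of automorphisms of an arbitrary complex manifold to be a Lie
group.
\end{abstract}

\section{Background and notation}\label{background}

In what follows $X$ is a connected complex manifold of dimension $n$
with countable topology, and $\Aut(X)$ is its group of holomorphic
automorphisms. With the compact-open topology this is a Polish group.
A subgroup is called a \emph{Lie group} if it is a finite-dimensional
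real Lie group in this topology. By theorems of Bochner and Montgomery
this is the case as soon as the subgroup is locally compact, and its
action on $X$ is then smooth (\cite{BM1,BM2}). If $X$ is compact, then
$\Aut(X)$ itself is a Lie group (\cite{BM2,BM3}).

A relatively compact domain $Y\subset X$ is \emph{pseudoconcave} if
every $p\in\bd(Y)$ has the following property: every open neighborhood
$U$ of $p$ contains a neighborhood $V$ of $p$ such that
\begin{equation}\label{hull}
\sup_V|f|\le\sup_{U\cap Y}|f|\qquad\text{for all }f\in\mathcal O(U)\,.
\end{equation}
Domains are understood to be nonempty and connected. The condition
holds, for example, if $\bd(Y)$ is smooth and its Levi form has a
negative eigenvalue at every point. We write $X^c$ for the union of
all pseudoconcave domains in $X$. The manifold $X$ is called
pseudoconcave if $X^c\neq\emptyset$.

This notion is Andreotti's substitute for compactness (\cite{A}). On a
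pseudoconcave manifold the sections of any holomorphic vector bundle
form a finite-dimensional space. Furthermore, meromorphic functions
$f_1,\ldots,f_m$ are algebraically dependent if and only if
$df_1\wedge\ldots\wedge df_m\equiv0$. In particular the \emph{algebraic
dimension} $a(X)$, the transcendence degree of the field of
meromorphic functions, is at most $n$.

It is convenient to realize $X$ as a closed smooth submanifold of some
$\mathbb R^N$, so that self-maps and vector fields become
$\mathbb R^N$-valued functions. For a relatively compact set
$A\subset X$ we put $\|u\|_A:=\sup_A|u|$ and refer to
\begin{equation*}
\delta_A(g):=\|g-\id\|_A
\end{equation*}
as the \emph{displacement} of $g\in\Aut(X)$ on $A$. On a compact subset
of a chart, and for $g$ near the identity, it is comparable to the
displacement measured in coordinates. We fix an arbitrary closed
coordinate ball $B\subset X$. By the identity principle
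$\delta_B(g)>0$ unless $g=\id$. A \emph{vector field} is always the
real part of a holomorphic vector field.

\section{The main results}\label{results}

The question treated in this article is whether the automorphism group
of a pseudoconcave manifold is a Lie group. In terms of the algebraic
dimension the answer is as follows.

\begin{theorem}\label{dichotomy}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $X$ is pseudoconcave and $a(X)=n$, then $\Aut(X)$ is a
Lie group.
\item[(ii)] For every $a$ with $0\le a<n$ there is an $n$-dimensional
pseudoconcave manifold $X$ with $a(X)=a$ such that $\Aut(X)$ is not
locally compact.
\end{enumerate}
\end{theorem}

If $X^c$ is large enough, then no meromorphic functions are needed.

\begin{theorem}\label{covering}
If the $(2n-1)$-dimensional Hausdorff measure of $X\setminus X^c$ is
zero, then $\Aut(X)$ is a Lie group.
\end{theorem}

For $n\ge3$ measure zero cannot be weakened to locally finite measure.
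We do not know whether this is possible for $n=2$.

\begin{theorem}\label{sharp}
For every $n\ge3$ there are an $n$-dimensional manifold $X$ and a
closed smooth real hypersurface $\Sigma\subset X$ such that
$X\setminus\Sigma$ is connected and contained in $X^c$, while $\Aut(X)$
is not locally compact.
\end{theorem}

We compare these statements with what was known. Since the vector
fields on a pseudoconcave manifold form a finite-dimensional space,
Palais' theorem (\cite{P}) provides $\Aut(X)$ with a Lie structure
whose identity component is generated by the complete fields. This is
the kind of argument used by Dunne and Zierau for flag domains
(\cite{DZ}). However, the topology obtained in this way may be finer
than the compact-open topology, and the argument gives no control over
the number of components. By the open mapping theorem for Polish
groups, the two topologies agree exactly when this number is countable.
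For the same reason the groups in Theorems~\ref{dichotomy}(ii)
and~\ref{sharp} carry no structure of a second countable Lie group for
which the action on $X$ is continuous.

For the compact-open topology, Fujimoto extended the classical theorems
to several classes of noncompact spaces, among them spaces with a
strong concavity property at infinity (\cite{F}). Huckleberry proved
that the automorphism group of a flag domain without nonconstant
holomorphic functions is a Lie group, by showing that its cycle space
is Kobayashi hyperbolic (\cite{H2}). These flag domains were later
shown to be pseudoconcave (\cite{HHL}). To our knowledge the general
question has remained open, even for the pseudoconcave homogeneous
manifolds studied in \cite{HS,H1,FG}. Theorem~\ref{covering} requires
neither an exhaustion function nor hyperbolicity, and it has the
following consequence.

\begin{corollary}\label{applications}
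In each of the following cases $\Aut(X)$ is a Lie group.
\begin{enumerate}
\item[(a)] $X$ is pseudoconcave and $\Aut(X)$ acts transitively.
\item[(b)] Every point outside a proper analytic subset of $X$ lies on
a connected compact complex submanifold of positive dimension with
Griffiths positive normal bundle.
\end{enumerate}
\end{corollary}

Indeed, in case (a) the invariant set $X^c$ is all of $X$. In case (b)
the submanifolds have tubular neighborhoods whose Levi forms have a
negative eigenvalue (\cite{Sch}), so they are contained in $X^c$. This
applies, for example, to the twistor space of any quaternionic
manifold, compact or not.

All three theorems depend on the following criterion, in which $X$ is
arbitrary. Its proof occupies \S\ref{fields}.

\begin{theorem}\label{criterion}
A closed subgroup $G$ of $\Aut(X)$ is a Lie group if and only if
\begin{equation}\label{comparison}
\delta_K(g_k)=O\bigl(\delta_B(g_k)\bigr)
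\end{equation}
for every sequence $g_k\to\id$ in $G$ and every compact set
$K\subset X$.
\end{theorem}

The idea of obtaining vector fields as limits of normalized
displacements is due to H.~Cartan (\cite{C}). On a bounded domain the
limits are complete because of an invariant distance, and on a compact
manifold completeness is automatic. The main point of
Theorem~\ref{criterion} is that (\ref{comparison}) alone forces them
to be complete.

To apply the criterion, consider a sequence $g_k\to\id$ in $\Aut(X)$
with $g_k\ne\id$, and put $t_k:=\delta_B(g_k)$. Its \emph{control set}
$\Omega$ consists of the points which have a relatively compact
neighborhood $V$ with $\delta_V(g_k)=O(t_k)$. This is an open set which
contains the interior of $B$, and (\ref{comparison}) holds for all $K$
if and only if $\Omega=X$. In \S\ref{maximum} we prove the following
properties.

\begin{proposition}\label{control}
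Let $\Omega$ be the control set of such a sequence.
\begin{enumerate}
\item[(a)] A pseudoconcave domain which meets $\Omega$ is contained in
$\Omega$.
\item[(b)] If $X\setminus\Omega$ has $(2n-1)$-dimensional measure zero,
then $\Omega=X$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{covering}]
A closed set of $(2n-1)$-dimensional measure zero has connected and
dense complement. Thus $X^c$ is connected and meets every control set
$\Omega$. By Proposition~\ref{control}(a) the open set $\Omega\cap X^c$
is closed in $X^c$. Hence $X^c\subset\Omega$, and
Proposition~\ref{control}(b) gives $\Omega=X$. Now
Theorem~\ref{criterion} applies to $G=\Aut(X)$.
\end{proof}

Theorem~\ref{dichotomy}(i) is proved in \S\ref{algebraic}, and in
\S\ref{singular} both positive results are extended to normal complex
spaces. The examples are constructed in \S\ref{examples}.

\section{Displacements and vector fields}\label{fields}

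Let $G$ be a closed subgroup of $\Aut(X)$. In this section $t_k$
denotes a sequence of positive numbers tending to zero. For a vector
field $\xi$ we say that $\exp(\xi)$ is \emph{defined on} a set $K$ if
the integral curves of $\xi$ starting in $K$ exist on $[0,1]$.

\subsection{Limit fields}

\begin{lemma}\label{Montel}
Let $U\subset X$ be open, and let $g_k\in\Aut(X)$ satisfy
$\delta_K(g_k)=O(t_k)$ for every compact $K\subset U$. Then the maps
$(g_k-\id)/t_k$ and their derivatives are locally uniformly bounded on
$U$, and a subsequence converges locally uniformly to a vector field
on $U$.
\end{lemma}

\begin{proof}
In a small chart we have $g_k(z)=z+t_ku_k(z)$ for large $k$, where the
$u_k$ are holomorphic and uniformly bounded. If $\iota$ is the
embedding of the chart in $\mathbb R^N$, then the map in question is
\begin{equation*}
z\mapsto\int_0^1d\iota\bigl(z+st_ku_k(z)\bigr)\,u_k(z)\,ds\,.
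\end{equation*}
The assertions follow from Cauchy's estimates and Montel's theorem.
\end{proof}

We write $g_k=\id+t_k\xi+o(t_k)$ if $(g_k-\id)/t_k\to\xi$ locally
uniformly on $X$. If in addition $h_k=\id+t_k\eta+o(t_k)$ and
$g\in\Aut(X)$, then
\begin{equation}\label{rules}
\begin{gathered}
g_k^{-1}=\id-t_k\xi+o(t_k)\,,\qquad
g_kh_k=\id+t_k(\xi+\eta)+o(t_k)\,,\\
gg_kg^{-1}=\id+t_k\,g_*\xi+o(t_k)\,.
\end{gathered}
\end{equation}
Define $\mathfrak g$ to be the set of vector fields $\xi$ on $X$ such
that $g_k=\id+t_k\xi+o(t_k)$ for some $g_k\in G$ and some $t_k$. This
set is stable under multiplication by real numbers and under $g_*$ for
all $g\in G$.

\begin{lemma}\label{Euler}
Let $g_k=\id+t_k\xi+o(t_k)$, let $t>0$, and put
$m_k:=\lfloor t/t_k\rfloor$. If $\exp(t\xi)$ is defined on a compact
set $K$, then $g_k^{m_k}\to\exp(t\xi)$ uniformly on $K$.
\end{lemma}

\begin{proof}
Let $L$ be the compact set of points of $X$ at distance at most $1$
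from the union of the sets $\exp(s\xi)(K)$, $0\le s\le t$. By
Lemma~\ref{Montel} there is a constant $C$ with
\begin{equation*}
|g_k(y)-g_k(y')|\le(1+Ct_k)\,|y-y'|\qquad\text{for }y,y'\in L\,.
\end{equation*}
Moreover, for large $k$ we have
$\|g_k-\exp(t_k\xi)\|_L=\varepsilon_kt_k$ with $\varepsilon_k\to0$.
Therefore the errors $e_j:=\|g_k^j-\exp(jt_k\xi)\|_K$ satisfy
\begin{equation*}
e_{j+1}\le(1+Ct_k)\,e_j+\varepsilon_kt_k
\end{equation*}
as long as $j<m_k$ and $e_j\le1$. For large $k$ induction gives
$e_j\le\varepsilon_kt\,e^{Ct}$ for all $j\le m_k$. Since $m_kt_k\to t$,
the result follows.
\end{proof}

\begin{lemma}\label{finite}
If $G$ satisfies {\rm(\ref{comparison})}, then $\mathfrak g$ is a
finite-dimensional real vector space.
\end{lemma}

\begin{proof}
Let $\xi\in\mathfrak g$, and let $s_k$ be \emph{any} sequence of
positive numbers tending to zero. Choose compact sets $K_k$ such that
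$\exp(s_k\xi)$ is defined on $K_k$ and every compact set lies in almost
all $K_k$. By Lemma~\ref{Euler} there are $h_k\in G$ with
$\|h_k-\exp(s_k\xi)\|_{K_k}\le s_k/k$, and then
$h_k=\id+s_k\xi+o(s_k)$. Thus any two elements of $\mathfrak g$ can be
represented with the same sequence of scales, and by (\ref{rules})
their sum is in $\mathfrak g$.

For every compact set $K$ there is a constant $C_K$ such that
$\delta_K\le C_K\delta_B$ near the identity of $G$. Otherwise, since
$G$ is metrizable, there would be a sequence $g_k\to\id$ with
$\delta_K(g_k)>k\,\delta_B(g_k)$. Passing to the limit we obtain
\begin{equation*}
\|\xi\|_K\le C_K\|\xi\|_B\qquad\text{for all }\xi\in\mathfrak g\,.
\end{equation*}
By Montel's theorem the unit ball of $(\mathfrak g,\|\cdot\|_B)$ is
totally bounded, and so $\mathfrak g$ is finite-dimensional.
\end{proof}

\subsection{Completeness}

We equip $\mathfrak g$ with the norm $\|\cdot\|:=\|\cdot\|_B$.

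\begin{proposition}\label{complete}
If $G$ satisfies {\rm(\ref{comparison})}, then every
$\xi\in\mathfrak g$ is complete, and $\exp(\xi)\in G$.
\end{proposition}

\begin{proof}
Let $\xi\ne0$ and $g_k=\id+t_k\xi+o(t_k)$ with $g_k\in G$. By
Lemma~\ref{Montel} the maps $g_k^{\pm1}-\id$ and their first
derivatives are $O(t_k)$ on compact sets. Hence
$\|(g_k^{-1})_*\eta-\eta\|=O(t_k)$ for each $\eta\in\mathfrak g$. Since
$\mathfrak g$ is finite-dimensional and $G$-invariant, there is a
constant $C$ such that the operator $(g_k^{-1})_*$ on $\mathfrak g$ has
norm at most $1+Ct_k$.

Suppose that the integral curve of $\xi$ starting at some $x\in X$ has
a finite maximal forward interval of existence $[0,T)$. Again by finite
dimensionality, there are $r>0$ and a neighborhood $V$ of $x$ such that
$\exp(\eta)$ is defined on $V$ for all $\eta\in\mathfrak g$ with
$\|\eta\|\le r$. Put
\begin{equation*}
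s:=re^{-CT}/\|\xi\|\,.
\end{equation*}

Now let $0<t<T$, $y:=\exp(t\xi)(x)$, $m_k:=\lfloor t/t_k\rfloor$ and
$h_k:=g_k^{-m_k}$. Lemma~\ref{Euler}, applied to $g_k^{-1}$ and
$K=\{y\}$, shows that $h_k(y)\to x$. Fix $k$ with $h_k(y)\in V$. We have
\begin{equation*}
\|(h_k)_*(s\xi)\|\le(1+Ct_k)^{m_k}\,s\,\|\xi\|\le r\,.
\end{equation*}
Thus the integral curve of $(h_k)_*(s\xi)$ starting at $h_k(y)$ exists
on $[0,1]$. The map $h_k^{-1}$ is defined on all of $X$, and it carries
this curve to the integral curve of $s\xi$ starting at $y$.
Consequently $t+s<T$. Since $s$ does not depend on $t$, this is
impossible for $t$ near $T$.

The same argument applies to $-\xi$, so $\xi$ is complete. By
Lemma~\ref{Euler} the automorphism $\exp(\xi)$ is a limit of elements
of the closed group $G$.
\end{proof}

The remaining step is modeled on the usual proof that a closed subgroup
of a Lie group is a Lie group.

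\begin{proof}[Proof of Theorem~\ref{criterion}]
Suppose that $G$ satisfies (\ref{comparison}). By
Proposition~\ref{complete} we have a continuous map
$\exp:\mathfrak g\to G$, and $(\xi,x)\mapsto\exp(\xi)(x)$ is smooth. On
every compact set
\begin{equation}\label{Taylor}
\exp(\xi)=\id+\xi+O(\|\xi\|^2)\qquad\text{as }\xi\to0\,.
\end{equation}
Hence there is a closed ball $\mathfrak b\subset\mathfrak g$ about $0$
on which $\delta_B(\exp(\xi))\ge\|\xi\|/2$. We claim that the compact
set $\exp(\mathfrak b)$ is a neighborhood of the identity in $G$.

If not, there is a sequence $g_k\to\id$ in
$G\setminus\exp(\mathfrak b)$. Choose $\xi_k\in\mathfrak b$ which
minimizes $\delta_B(\exp(-\xi)g_k)$, and put
\begin{equation*}
h_k:=\exp(-\xi_k)g_k\,,\qquad t_k:=\delta_B(h_k)\,.
\end{equation*}
Then $0<t_k\le\delta_B(g_k)\to0$. Every limit point $\xi$ of the
$\xi_k$ satisfies $\delta_B(\exp(-\xi))=0$. Therefore $\xi_k\to0$ and
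$h_k\to\id$. By (\ref{comparison}) and Lemma~\ref{Montel} we may assume
that $h_k=\id+t_k\eta+o(t_k)$, where $\eta\in\mathfrak g$ by
definition.

The smooth map $F(\xi,s,x):=\exp(-\xi-s\eta)\exp(\xi)(x)$ satisfies
$F(\xi,0,x)=x$ and $\partial_sF(0,0,x)=-\eta(x)$. It follows that
\begin{equation*}
\exp(-\xi_k-t_k\eta)\exp(\xi_k)=\id-t_k\eta+o(t_k)\,.
\end{equation*}
Composing with $h_k$ and using (\ref{rules}), we find that
\begin{equation*}
\delta_B\bigl(\exp(-\xi_k-t_k\eta)\,g_k\bigr)=o(t_k)\,.
\end{equation*}
For large $k$ we have $\xi_k+t_k\eta\in\mathfrak b$, so this contradicts
the choice of $\xi_k$. Thus $G$ is locally compact, and it is a Lie
group by \cite{BM2}.

Conversely, let $G$ be a Lie group. Its action is smooth and effective,
so its Lie algebra is a finite-dimensional space of vector fields. By
the identity principle $\|\cdot\|_B$ is a norm on this space. If
$g_k\to\id$, then for large $k$ we have $g_k=\exp(\xi_k)$ with
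$\xi_k\to0$, and (\ref{Taylor}) gives
$\delta_K(g_k)=O(\|\xi_k\|_B)=O(\delta_B(g_k))$.
\end{proof}

\section{Propagation of estimates}\label{propagation}

Here $g_k\to\id$ is a sequence in $\Aut(X)$ with $g_k\neq\id$. As in
\S\ref{results}, we put $t_k=\delta_B(g_k)$ and denote the control set
by $\Omega$.

\subsection{The maximum principle}\label{maximum}

\begin{lemma}\label{max}
Let $Y\subset X$ be open and relatively compact, and let $p\in X$.
Assume one of the following.
\begin{enumerate}
\item[(a)] The point $p$ has the property {\rm(\ref{hull})}.
\item[(b)] There is a holomorphic map $\gamma$ from a neighborhood of
the closed unit disk to $X$ with $\gamma(0)=p$ which maps the unit
circle into $Y$.
\end{enumerate}
Then $\delta_V(g_k)=O(\delta_Y(g_k))$ for some neighborhood $V$ of $p$.
\end{lemma}

\begin{proof}
In case (a) take $U$ relatively compact in a chart with coordinates
$z_j$. For large $k$ the functions $z_j\circ g_k-z_j$ are holomorphic
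on $U$, and we apply (\ref{hull}) to them.

In case (b) let $\gamma$ be defined on a disk $D$ of radius greater
than $1$. Its graph has a Stein neighborhood in $D\times X$
(\cite{Si}). A frame of the trivial bundle $\gamma^*TX$ extends to
holomorphic fields on this neighborhood which are tangent to the factor
$X$. Composing their local complex flows, we obtain open embeddings
$F_\tau$ of a small ball in $\mathbb C^n$ into $X$ with
$F_\tau(0)=\gamma(\tau)$, which depend holomorphically on $\tau$ near
the closed unit disk. After shrinking the ball, the image of $F_\tau$
lies in $Y$ for $|\tau|=1$. For large $k$ and for $z$ in a smaller
ball, the map
\begin{equation*}
\tau\mapsto F_\tau^{-1}g_kF_\tau(z)-z
\end{equation*}
is holomorphic near the closed unit disk. On the circle it is
$O(\delta_Y(g_k))$, uniformly in $z$. The same bound therefore holds at
$\tau=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{control}]
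(a) Let $Y$ be a pseudoconcave domain which meets $\Omega$. Choose a
nonempty open set $U\subset Y$ with $\delta_U(g_k)=O(t_k)$, and put
$s_k:=\delta_Y(g_k)$. Covering $\bd(Y)$ by finitely many connected
neighborhoods as in Lemma~\ref{max}, we find a domain
$Y'\supset\cl(Y)$ with $\delta_{Y'}(g_k)=O(s_k)$.

Suppose that $s_k/t_k$ is unbounded. After passing to a subsequence we
have $t_k/s_k\to0$, and by Lemma~\ref{Montel} the maps $(g_k-\id)/s_k$
converge locally uniformly to a vector field $\xi$ on $Y'$. Since
$\cl(Y)$ is compact in $Y'$, we have $\|\xi\|_Y=1$. But $\xi$ vanishes
on $U$, contrary to the identity principle. Hence $s_k=O(t_k)$ and
$Y\subset\Omega$.

(b) Put $E:=X\setminus\Omega$ and take a chart centered at an arbitrary
point $p$. Since $E$ has $(2n-1)$-dimensional measure zero, some
complex line through $p$ meets $E$ in a set of linear measure zero
(\cite{Sh}). Thus a small circle about $p$ in this line is contained in
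$\Omega$. We apply Lemma~\ref{max}(b) to a neighborhood $Y$ of this
circle which is relatively compact in $\Omega$, and obtain
$p\in\Omega$.
\end{proof}

\begin{remark}
Pseudoconcavity is sometimes defined by disks as in Lemma~\ref{max}(b)
instead of by (\ref{hull}) (see e.g.\ \cite{H1}). Since the lemma covers
both conditions, Theorem~\ref{covering} and
Corollary~\ref{applications} hold with either convention.
\end{remark}

\subsection{The algebraic case}\label{algebraic}

By Andreotti's theorem on algebraic dependence, which was recalled in
\S\ref{background}, Theorem~\ref{dichotomy}(i) is a special case of the
following result. The last step of its proof is a qualitative form of
the Bernstein inequality for algebraic functions (cf.\ \cite{RY}).

\begin{proposition}\label{field}
Let $f=(f_1,\ldots,f_n)$ be meromorphic functions on $X$ with
$df_1\wedge\ldots\wedge df_n\not\equiv0$, and suppose that every
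meromorphic function on $X$ is algebraic over
$\mathbb C(f_1,\ldots,f_n)$. Then $\Aut(X)$ is a Lie group.
\end{proposition}

\begin{proof}
Let $\mathcal F_d$ be the set of $g\in\Aut(X)$ such that for each $i$
there is a nonzero polynomial $P$ of degree at most $d$ with
$P(f,f_i\circ g)=0$. Normalizing these polynomials and taking limits,
we see that $\mathcal F_d$ is closed. By assumption the $\mathcal F_d$
cover $\Aut(X)$. By Baire's theorem one of them has an interior point
$g_0$. Put $h_i:=f_i\circ g_0$. Then for all $g$ near the identity and
all $i$ there is a nontrivial relation $P(f,h_i\circ g)=0$ of degree at
most $d$.

To verify (\ref{comparison}) it suffices to show that every sequence
$g_k\to\id$ with $g_k\ne\id$ has a subsequence whose control set is
$X$. Let $A$ be a proper analytic subset outside of which the $f_i$ and
$h_i$ are holomorphic and the $h_i$ are local coordinates. Define
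\begin{equation*}
u_{k,i}:=(h_i\circ g_k-h_i)/t_k\,.
\end{equation*}
On a given compact subset of $X\setminus A$ these functions are
holomorphic for large $k$. A point of $X\setminus A$ lies in $\Omega$
if and only if, for large $k$, they are uniformly bounded near that
point.

Let $\mathcal A$ be the finite-dimensional space of meromorphic
functions which are polynomials of degree at most $d$ in the $f_i$ and
$h_i$. Substituting $h_i+t_k\tau$ for the last variable in the above
relations, we obtain for large $k$ polynomials $Q_{k,i}(x,\tau)$ of
degree at most $d$ in $\tau$, with coefficients in $\mathcal A$, such
that
\begin{equation*}
Q_{k,i}\bigl(x,u_{k,i}(x)\bigr)\equiv0\,.
\end{equation*}
The leading coefficient of $Q_{k,i}$ is a nonzero polynomial in the
algebraically independent functions $f_1,\ldots,f_n$, so
$Q_{k,i}\neq0$. After multiplying by constants and passing to a
subsequence, we may assume that $Q_{k,i}\to Q_i\ne0$ for each $i$. Let
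$X'$ be the complement in $X\setminus A$ of the zeros of the leading
coefficients of the $Q_i$. It is connected and meets the control set
$\Omega$ of this subsequence.

Let $V$ be a relatively compact domain in $X'$ which contains a point
$y\in\Omega$. Choose $R$ so large that no $Q_i$ has a zero on
$\cl(V)\times\{|\tau|=R\}$ and that $|u_{k,i}(y)|<R$ for all $i$ and
all large $k$. For large $k$ the $Q_{k,i}$ have no zeros on this
compact set either. Hence $|u_{k,i}|\ne R$ on $V$, and by connectedness
$|u_{k,i}|<R$ on $V$. Thus $V\subset\Omega$. It follows that
$X'\subset\Omega$, and Proposition~\ref{control}(b) gives $\Omega=X$.
\end{proof}

\subsection{Singular spaces}\label{singular}

\begin{proposition}
Theorem~\ref{covering} and Proposition~\ref{field} hold for connected
normal complex spaces, the measure being taken on the regular part
$X_{\rm reg}$.
\end{proposition}

\begin{proof}
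Let $\pi:\tilde X\to X$ be the functorial resolution (\cite{W}). It is
proper, it is biholomorphic over $X_{\rm reg}$, and every automorphism
of $X$ lifts to $\tilde X$. By normality the group $G$ of lifts
consists of all automorphisms of $\tilde X$ which permute the fibers of
$\pi$, so it is closed. The natural map $G\to\Aut(X)$ is a continuous
bijective homomorphism of Polish groups, hence a homeomorphism. Since
$X$ and $\tilde X$ have the same meromorphic functions, this proves the
extension of Proposition~\ref{field}.

For Theorem~\ref{covering}, let $\Omega\subset\tilde X$ be the control
set of a sequence $g_k$ in $G$. Let $Y\subset X$ be a pseudoconcave
domain such that $Y\cap X_{\rm reg}$ meets $\Omega$. We cover $\cl(Y)$
by finitely many local embeddings and measure displacements on $X$ by
the functions $z_j\circ g_k-z_j$, where the $z_j$ are the ambient
coordinates. Different embeddings give comparable results on compact
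subsets of their overlaps. Lemma~\ref{max}(a) then holds with the same
proof. In the proof of Proposition~\ref{control}(a) a subsequence of
the functions $(z_j\circ g_k-z_j)/s_k$ converges locally uniformly by
Montel's theorem. The limits define a vector field on the manifold
$Y'\cap X_{\rm reg}$, which is connected by normality. If this field
vanishes on an open set, then all the limits vanish identically, and we
reach the same contradiction as before. Thus
$Y\cap X_{\rm reg}\subset\Omega$.

The complement of $X^c\cap X_{\rm reg}$ in $\tilde X$ is closed and has
$(2n-1)$-dimensional measure zero. As in the proof of
Theorem~\ref{covering}, it follows that $\Omega=\tilde X$ and that $G$
is a Lie group.
\end{proof}

\section{The nonalgebraic case}\label{examples}

Each example is glued from two pieces. The circle acts on the first
piece, and the gluing map is chosen so that a sequence of small
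rotations extends to the second piece and violates
(\ref{comparison}). The lacunary series which we use for this are
familiar from the skew products of Furstenberg (\cite{Fu}) and the
conjugation method of Anosov and Katok (\cite{AK}).

\subsection{Lacunary series}

We consider series
\begin{equation*}
\varphi(z,\zeta)=\sum_{j\ge1}a_j(z)\,\zeta^{q_j}\,,
\end{equation*}
where the $a_j$ are polynomials, $q_1=2$, and for $k\ge2$ the integer
$q_k$ is a positive multiple of $2q_{k-1}$ with
\begin{equation}\label{growth}
\sum_{j<k}q_j\,k^{q_j}\max_{|z|\le k}|a_j(z)|\le\frac{q_k}{k}\,.
\end{equation}
Since (\ref{growth}) does not involve $a_k$, the data can be chosen in
the order $q_1,a_1,q_2,a_2,\ldots\,$. Put $\lambda_k:=e^{2\pi i/q_k}$
and define the polynomials
\begin{equation*}
c_k(z,\zeta):=\sum_{j<k}(\lambda_k^{q_j}-1)\,a_j(z)\,\zeta^{q_j}\,.
\end{equation*}

\begin{lemma}\label{series}
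The polynomials $c_k$ tend to zero locally uniformly on $\mathbb C^2$,
and $\varphi(z,\lambda_k\zeta)-\varphi(z,\zeta)=c_k(z,\zeta)$ wherever
the series converges. If $r>0$ and $|a_j(0)|\,r^{q_j}\ge1$ for all $j$,
then
\begin{equation*}
q_k\max_{|\zeta|=r}|c_k(0,\zeta)|\to\infty\,.
\end{equation*}
\end{lemma}

\begin{proof}
Since $|\lambda_k^{q_j}-1|\le2\pi q_j/q_k$, condition (\ref{growth})
gives $|c_k|\le2\pi/k$ for $|z|,|\zeta|\le k$. The identity holds
because $\lambda_k^{q_j}=1$ for $j\ge k$. Finally,
$|e^{2\pi i/m}-1|\ge4/m$ for $m\ge2$. Cauchy's estimate for the
coefficient of $\zeta^{q_{k-1}}$ therefore yields
\begin{equation*}
\max_{|\zeta|=r}|c_k(0,\zeta)|\ge|\lambda_k^{q_{k-1}}-1|
\ge4q_{k-1}/q_k\,.\qedhere
\end{equation*}
\end{proof}

\subsection{Prescribing the algebraic dimension}

\begin{proof}[Proof of Theorem~\ref{dichotomy}(ii)]
If $a=n-1$, let $Z:=\mathbb P^n$. Otherwise let
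$Z:=H\times\mathbb P^a$, where $H$ is a Hopf manifold of dimension
$n-a\ge2$ defined by a diagonal contraction with multiplicatively
independent eigenvalues. The meromorphic functions on $H$ are constant,
so in this case $a(Z)=a$. The circle acts on $Z$ by rotating the first
coordinate. Near a suitable fixed point we translate and rescale the
standard coordinates to obtain an invariant chart
\begin{equation*}
\{(\zeta,v)\in\mathbb C\times\mathbb C^{n-1}:|\zeta|^2+|v|^2<9\}
\end{equation*}
in which $\lambda(\zeta,v)=(\lambda\zeta,v)$. In the second case we
take $\zeta$ and $v_1$ to be coordinates on $H$. In both cases there
are $a$ coordinates, different from $v_1$, which extend to meromorphic
functions on $Z$.

Take $a_j:=2^{-j}$. Then $\varphi$ and the $c_k$ depend only on
$\zeta$, and $\varphi$ is continuous for $|\zeta|\le1$ and holomorphic
for $|\zeta|<1$. Let $e:=(1,0,\ldots,0)\in\mathbb C^{n-1}$ and define
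\begin{align*}
X_0&:=Z\setminus\{(\zeta,v):|\zeta|=1,\ |v|\le1\}\,,\\
X_1&:=\mathbb C^n\setminus
\{(\zeta,w):|\zeta|\le1,\ |w-\varphi(\zeta)e|\ge1\}\,.
\end{align*}
Both sets are open and connected. We obtain $X$ by identifying
$W:=\{|\zeta|<1,\ |v|<1\}\subset X_0$ with its image in $X_1$ under
\begin{equation*}
\Phi(\zeta,v):=(\zeta,v+\varphi(\zeta)e)\,.
\end{equation*}
The space $X$ is Hausdorff, because the graph of $\Phi$ is closed in
$X_0\times X_1$. Indeed, if a sequence in $W$ converges in $X_0$ to
$(\zeta,v)$, then $|\zeta|<1$. Its image converges in $\mathbb C^n$ to
$(\zeta,v+\varphi(\zeta)e)$, and this point lies in $X_1$ only if
$|v|<1$. Thus $X$ is a connected complex manifold. It contains the
relatively compact domain
\begin{equation*}
Y:=Z\setminus\{|\zeta|^2+|v|^2\le4\}\,,
\end{equation*}
whose Levi form is negative definite. In particular $X$ is
pseudoconcave.

Let $g_k$ act on $X_0$ as the rotation by $\lambda_k$ and on $X_1$ by
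\begin{equation*}
g_k(\zeta,w):=(\lambda_k\zeta,w+c_k(\zeta)e)\,.
\end{equation*}
By Lemma~\ref{series} this map preserves $w-\varphi(\zeta)e$ for
$|\zeta|\le1$. Hence it is an automorphism of $X_1$, and the two
definitions are compatible with $\Phi$. The same lemma shows that
$g_k\to\id$ in $\Aut(X)$. If we take the ball $B$ in $X_0$, then
$\delta_B(g_k)=O(1/q_k)$. On the other hand, for
$K:=\{|\zeta|=2,\ w=0\}\subset X_1$ the lemma with $r=2$ gives
$q_k\delta_K(g_k)\to\infty$. By Theorem~\ref{criterion} the group
$\Aut(X)$ is not a Lie group, and by \cite{BM2} it is not locally
compact.

It remains to compute $a(X)$. The map $\Phi$ changes only the
coordinate $v_1$. Thus the $a$ meromorphic coordinates mentioned above
extend to $X$, and $a(X)\ge a$. If $a=n-1$, equality follows from
Theorem~\ref{dichotomy}(i). Otherwise we use E.~E.~Levi's theorem, by
which every meromorphic function on $Y$ extends across the ball to $Z$.
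This gives $a(X)\le a(Z)=a$.
\end{proof}

\subsection{An exceptional hypersurface}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $(z,\zeta)$ be affine coordinates on $\mathbb P^2$, corresponding
to $[z:\zeta:1]$. The closure of $\{z\in\mathbb R,\ |\zeta|\le1\}$ is
obtained by adding the point $[1:0:0]$. Let $U_0$ be the complement of
this closure, and put $U_1:=\mathbb C\times\{|\zeta|<1\}$. Then
\begin{equation*}
U_0\cap U_1=(\mathbb C\setminus\mathbb R)\times\{|\zeta|<1\}\,.
\end{equation*}

We first observe that $U_0$ is a union of projective lines. The line
$z=\alpha\zeta+\beta$, together with its point $[\alpha:1:0]$ at
infinity, lies in $U_0$ if $|\Im\beta|>|\alpha|$. These lines cover the
points of $U_0$ at infinity. For a point $(z,\zeta)$ with
$z\notin\mathbb R$ we take $\alpha=0$ and $\beta=z$. For
$z\in\mathbb R$ and $|\zeta|>1$ we take $\alpha=-i/\zeta$ and
$\beta=z+i$. Since any two lines meet, $U_0$ is connected. A line has a
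basis of neighborhoods which are complements of closed balls.
Therefore $U_0$ is covered by relatively compact, smoothly bounded
subdomains with negative Levi form.

Now put $L_j:=\{|z|\le j,\ |\Im z|\ge1/j\}$. The compact set
$L_j\cup\{0\}$ has connected complement in $\mathbb C$. Thus, once
$q_j$ has been chosen, Runge's theorem provides a polynomial $a_j$ with
\begin{equation*}
\max_{L_j}|a_j|\le2^{-j}\qquad\text{and}\qquad|a_j(0)|\ge2^{q_j}\,.
\end{equation*}
The resulting series $\varphi$ is holomorphic on $U_0\cap U_1$. Let $X$
be the $\mathbb P^1$-bundle over $U_0\cup U_1$ which is obtained from
$U_0\times\mathbb P^1$ and $U_1\times\mathbb P^1$, with affine fiber
coordinates $v$ and $w$, by means of the transition
$w=v+\varphi(z,\zeta)$. The complement of $U_0\times\mathbb P^1$ in $X$
is the closed smooth real hypersurface
\begin{equation*}
\Sigma:=\{\Im z=0\}\subset U_1\times\mathbb P^1\,.
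\end{equation*}
The products with $\mathbb P^1$ of the above subdomains of $U_0$ have a
negative Levi eigenvalue at every boundary point. Hence
$X\setminus\Sigma$ is connected and contained in $X^c$.

By Lemma~\ref{series} the formulas
\begin{equation*}
g_k(z,\zeta,v):=(z,\lambda_k\zeta,v)\,,\qquad
g_k(z,\zeta,w):=(z,\lambda_k\zeta,w+c_k(z,\zeta))
\end{equation*}
on the two pieces define automorphisms of $X$ which converge to the
identity. For $B\subset U_0\times\mathbb P^1$ we have
$\delta_B(g_k)=O(1/q_k)$. For the circle
$K:=\{z=0,\ |\zeta|=1/2,\ w=0\}$ the lemma with $r=1/2$ gives
$q_k\delta_K(g_k)\to\infty$. As before, $\Aut(X)$ is not locally
compact. This settles the case $n=3$. For $n>3$ we take the products of
$X$ and $\Sigma$ with $\mathbb P^{n-3}$ and let the $g_k$ act trivially
on the new factor.
\end{proof}

\end{document}
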